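\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp dispersive estimates on wreath products]{Sharp dispersive estimates for the wave equation on wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Schultz, Bi--Cheng--Hua and You--Zhan, the sharp decay rate of the wave equation on every lattice graph $\Z^d$, $d\ge2$, is known, and it is polynomial. We show that waves on a Cayley graph can decay uniformly faster than every power of $t$. The sharp rate is $\exp(-\Theta(\log^2t))$ on $\Z\wr\Z$, it is $\exp(-\Theta(\log^kt))$ on iterated wreath products of derived length $k$, and it is stretched exponential on $\Z^d\wr\FF$ for large $d$. On these graphs Strichartz estimates need no scaling condition, and small solutions of the nonlinear equation scatter for every power $p>1$.
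\end{abstract}

\maketitle

\section{Introduction}

Dispersive estimates measure how fast a wave spreads, and they are the starting point for most nonlinear theory. On a graph there is no scaling to predict their form, and a basic question is which decay rates the geometry can produce.

Let $X$ be the Cayley graph of a finitely generated group, with identity $o$, degree $D$ and adjacency operator $A_X$. We study the discrete wave equation
\begin{equation}\label{wave}
\left\{
\begin{aligned}
&\partial_t^2u(x,t)-\Delta u(x,t)=F(x,t),\\
&u(x,0)=f_1(x),\quad \partial_tu(x,0)=f_2(x),\qquad (x,t)\in X\times\R,
\end{aligned}
\right.
\end{equation}
where $\Delta=A_X-D$. Its fundamental solution and the Schr\"odinger kernel are
\[
G_X(x,t)=\Big\langle\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\delta_o,\delta_x\Big\rangle,
\qquad
K_X(x,t)=\langle e^{-itA_X}\delta_o,\delta_x\rangle .
\]

For $X=\Z^d$, Schultz \cite{S98} found the rates $t^{-2/3}$ and $t^{-7/6}$ for $\sup_x|G_X|$ when $d=2,3$. Bi, Cheng and Hua obtained $t^{-3/2}\log t$ for $d=4$ \cite{BCH4} and $t^{-11/6}$ for $d=5$ \cite{BCH5}. You and Zhan \cite{YZ} recently proved the sharp rate $t^{-(2d+1)/6}$ for all $d\ge5$; see \cite{CI} for the Klein--Gordon equation. The kernel $K_{\Z^d}$ decays like $t^{-d/3}$ \cite{SK}. Beyond lattices, the known results concern mainly regular trees and Cartesian products \cite{AS1,AS2,JE}. On a regular tree $K_X$ decays only like $t^{-3/2}$, although the volume grows exponentially. To our knowledge, no vertex-transitive graph was known to have uniform decay faster than every power.

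In this paper we find such graphs, and determine their decay rates. Given Cayley graphs $X$ and $Y$, the \emph{wreath product} $X\wr Y$ has vertices $(\ba,y)$, where $y\in Y$ and $\ba=(a_n)_{n\in Y}\in X^Y$ has $a_n=o$ for all but finitely many $n$. An edge either moves $y$ to a neighbour in $Y$, or moves the \emph{lamp} $a_y$ to a neighbour in $X$. This is the standard Cayley graph of the wreath product of the two groups. Fix $d\ge1$ and put
\[
W_1=\Z^d,\qquad W_{k+1}=W_k\wr\Z .
\]
The group $W_k$ is solvable of derived length $k$, and in particular amenable.

\begin{theorem}\label{thm1}
For every $k\ge2$ there are $c,C>0$ such that, for all large $t$,
\[
e^{-C\log^kt}\le\sup_{x\in W_k}|G_{W_k}(x,t)|\le e^{-c\log^kt}.
\]
The same bounds hold for $K_{W_k}$.
\end{theorem}

Over the free group $\FF$, whose Cayley graph is the $4$-regular tree, the decay is much faster.

\begin{theorem}\label{thm2}
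There are absolute constants $c,C,d_0>0$ such that, for $d\ge d_0$, $\Gamma=\Z^d\wr\FF$ and $t\ge t_0(d)$,
\[
\exp\big(-t^{C/\log d}\big)\le\sup_{x\in\Gamma}|G_\Gamma(x,t)|\le\exp\big(-t^{c/\log d}\big).
\]
The same bounds hold for $K_\Gamma$.
\end{theorem}

The upper bound in Theorem \ref{thm1} comes from a general principle: the wreath product with $\Z$ turns any dispersion at all into superpolynomial dispersion. Put
\[
\varphi_X(t)=\sup_{|s|\ge t}\ \sup_{x\in X}|K_X(x,s)| .
\]

\begin{theorem}\label{thm3}
Let $X$ be a Cayley graph with $\varphi_X(t)\to0$ as $t\to\infty$, and let $\Gamma=X\wr\Z$. There is $c>0$ such that, for all large $t$ and all $x\in\Gamma$,
\[
|G_\Gamma(x,t)|+|K_\Gamma(x,t)|\le\big(\varphi_X(t^c)+e^{-t^c}\big)^{c\log t}.
\]
\end{theorem}

\begin{remark}
(a) Exponential decay cannot occur on any Cayley graph. Indeed, $G_X(o,\cdot)$ and $K_X(o,\cdot)$ are nonzero and have compactly supported Fourier transforms, which cannot be real-analytic.

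(b) Sharpness is meant up to the constants $c,C$, which we do not determine. We do not treat the bases $\Z^m$ with $m\ge2$, or small $d$ in Theorem \ref{thm2}.
\end{remark}

The mechanism is as follows. Diagonalizing the lamps turns $A_{X\wr Y}$ into a Schr\"odinger operator on $Y$ with independent random potentials; see \cite{Arr,GS,KV}. An eigenfunction of this operator on $\Z$ cannot decay faster than exponentially. So even a trapped wave interacts, by time $t$, with about $\log t$ lamps for a time at least $t^c$ each, and each of these lamps disperses. Thus $\Z\wr\Z$ behaves like a lattice whose dimension grows like $\log t$. On a tree the number of such lamps is a power of $t$.

The number of variables in the resulting oscillatory integral is unbounded, so Newton polyhedra and separation of variables are not available. We use the transfer operator of Campanino and Klein \cite{CK}, which is a Fourier transform on $\R^2$ composed with a multiplier, and its nonlinear version on trees, cf. \cite{AK}. The contraction in Lemma \ref{contr} is also a known idea, cf. \cite{CK,SVW}. The closest earlier results are those of Simon and Taylor \cite{ST} and of \cite{CK} on the smoothness of the one-dimensional density of states. In our setting they concern the single entry $K_\Gamma(o,t)$ and give no rate beyond $O(t^{-N})$. A dispersive estimate must control all lamp configurations at once, which replaces the law of the potential by an arbitrary sequence of signed measures. The main new ingredient is a pair of recursive inequalities, \eqref{rec1} and \eqref{rec2}, for the tails of the averaged Gaussians. They are uniform in the configuration and give the sharp rates.

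On $\Z^d$, Strichartz exponents are restricted by an admissibility condition. Here there is none.

\begin{theorem}\label{thm4}
Let $X$ be a Cayley graph with $\varphi_X(t)=O(t^{-N})$ for every $N$, for instance $\Z\wr\Z$. For all $q,\tilde q\in[2,\infty]$ and $r,\tilde r\in(2,\infty]$, the solution of \eqref{wave} satisfies
\[
\|u\|_{L^q_t\ell^r}\le C\big(\|f_1\|_{\ell^2}+\|f_2\|_{\ell^2}+\|F\|_{L_t^{\tilde q'}\ell^{\tilde r'}}\big).
\]
\end{theorem}

A similarly wide range was known for the Schr\"odinger equation on regular trees \cite{JE}, where it comes from non-amenability. Theorem \ref{thm4} yields small data scattering for every power $p>1$; see Theorem \ref{thm5}.

Section \ref{sec2} contains the reduction to random operators, two contour lemmas and the key result, Proposition \ref{key}. We deduce the upper bounds in Section \ref{sec3} and prove the proposition in Section \ref{sec4}. Section \ref{sec5} treats Strichartz estimates and nonlinear equations. The lower bounds are proved in the Appendix.

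\medskip
\noindent\textbf{Notation.}
The identity of every group is $o$. Unless called absolute, the constants $c,C>0$ may depend on the graph, and they may change from line to line. They never depend on the vertex $x$, the time $t$ or the spectral parameter $z$. We write $\|\cdot\|$ for $L^2$ and $\ell^2$ norms and for the corresponding operator norms, and $p'$ for the exponent conjugate to $p$.

\section{Preliminaries}\label{sec2}

\subsection{The discrete setting}
For $a\in X$ define the measure $\mu_a$ on $[-D,D]$ by $\int\Phi\,d\mu_a=\langle\Phi(A_X)\delta_o,\delta_a\rangle$. It is real, its total variation is at most $1$, and $\mu_o$ is a probability measure. Hence, for every lamp configuration $\ba$, the product
\[
\mu^{\ba}=\bigotimes_{n\in Y}\mu_{a_n}
\]
is a signed measure on $[-D,D]^Y$ of total variation at most $1$. For $v\in[-D,D]^Y$ let $H_v=A_Y+v$ on $\ell^2(Y)$. The following identity is well known in various forms \cite{Arr,GS,KV}.

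\begin{lemma}\label{fibre}
Let $\Gamma=X\wr Y$ and $x=(\ba,y)$. For every continuous $\Phi$ on $\R$,
\[
\langle\Phi(A_\Gamma)\delta_o,\delta_x\rangle=\int\langle\Phi(H_v)\delta_o,\delta_y\rangle\,d\mu^{\ba}(v).
\]
\end{lemma}

\begin{proof}
By Weierstrass' theorem it suffices to take $\Phi(\lambda)=\lambda^j$. Then $\langle H_v^j\delta_o,\delta_y\rangle$ is a sum over walks in $Y$ from $o$ to $y$ with $j$ steps, where pauses are allowed and a pause at $n$ has weight $v_n$. Moreover $\int v^l\,d\mu_{a_n}(v)$ counts the walks of length $l$ from $o$ to $a_n$ in $X$. So the right side counts the walks of length $j$ from $o$ to $x$ in $\Gamma$.
\end{proof}

\subsection{Two contour lemmas}
For $\ell>0$ and $0<\epsilon\le1$ consider the entire function
\[
\Psi(z)=\frac1{\epsilon\sqrt\pi}\int_{-\ell-1}^{\ell+1}e^{-(z-\lambda)^2/\epsilon^2}\,d\lambda .
\]
In the strip $|\Im z|\le\epsilon$ it satisfies
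\begin{equation}\label{window}
|\Psi|\le e,\qquad |1-\Psi|\le e^{-1/\epsilon^2}\ \text{ on }[-\ell,\ell],\qquad |\Psi|\le e^{1-1/\epsilon^2}\ \text{ if }|\Re z|=\ell+2 .
\end{equation}

Let $\Gamma$ be a Cayley graph of degree $D_\Gamma$. For $x\in\Gamma$, $\kappa\in(0,1]$ and $t\ge\kappa^{-2}$ put
\[
S_x(z)=\langle(A_\Gamma-z)^{-1}\delta_o,\delta_x\rangle,\qquad
Q_t=\Big\{|\Re z|\le D_\Gamma+2,\ -\frac{\kappa}{\sqrt t}\le\Im z\le\frac1t\Big\}.
\]

\begin{definition}
A \emph{continuation of $S_x$ with error $\delta$} is a function $\widetilde S$, continuous on $Q_t$ and holomorphic inside, such that $|\widetilde S|\le t$ on $Q_t$ and $|S_x-\widetilde S|\le\delta$ on the top side of $Q_t$.
\end{definition}

\begin{lemma}\label{toK}
If $S_x$ has a continuation with error $\delta$, then
$|K_\Gamma(x,\pm t)|\le C(\delta+te^{-\kappa\sqrt t})$.
\end{lemma}

\begin{proof}
Write $S_x(z)=\int(\lambda-z)^{-1}d\rho(\lambda)$, where $\rho$ is a real measure on $[-D_\Gamma,D_\Gamma]$ of total variation at most $1$. Take $\ell=D_\Gamma$ and $\epsilon=\kappa/\sqrt t$. By Cauchy's formula,
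\[
\int\Psi(\lambda)e^{-it\lambda}\,d\rho(\lambda)=-\frac1{2\pi i}\oint_{\partial Q_t}\Psi(z)e^{-itz}\big(S_x(z)-\widetilde S(z)\big)\,dz .
\]
The left side is $K_\Gamma(x,t)+O(e^{-t})$. We have $|e^{-itz}|\le e$ on $Q_t$, so the top side contributes $O(\delta)$. On the other three sides $|S_x-\widetilde S|\le2t$. On the vertical sides $\Psi=O(e^{-t})$, and on the bottom side $|e^{-itz}|=e^{-\kappa\sqrt t}$. Finally $K_\Gamma(x,-t)=\overline{K_\Gamma(x,t)}$.
\end{proof}

The next lemma passes from the Schr\"odinger equation to the wave equation. It includes the singularity of $\sqrt\lambda$ at the bottom of the spectrum.

\begin{lemma}\label{toG}
If $\varphi_\Gamma$ is integrable, then for $t\ge1$ and $x\in\Gamma$,
\[
|G_\Gamma(x,t)|+|\langle e^{it\sqrt{-\Delta}}\delta_o,\delta_x\rangle|\le C\int_{\sqrt t}^\infty\varphi_\Gamma(s)\,ds+Ce^{-\sqrt t}.
\]
\end{lemma}

\begin{proof}
The spectral measure of $-\Delta$ for the pair $\delta_o,\delta_x$ has the real, bounded, continuous density
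\begin{equation}\label{dens}
\rho(\lambda)=\frac1{2\pi}\int_\R e^{is(D_\Gamma-\lambda)}K_\Gamma(x,s)\,ds,
\end{equation}
which vanishes outside $(0,2D_\Gamma)$. With $\ell=\sqrt{2D_\Gamma}$, it suffices to estimate
\[
I_j=\int_0^{\ell+2}e^{it\omega}\omega^j\rho(\omega^2)\,d\omega,\qquad j=0,1 .
\]
Let $\rho_1$ be the part of \eqref{dens} with $|s|\le\sqrt t$, and let $\delta=\int_{\sqrt t}^\infty\varphi_\Gamma$. Then $\rho_1$ is entire, $|\rho_1(\lambda)|\le Ce^{\sqrt t|\Im\lambda|}$, and $|\rho-\rho_1|\le\delta$ on $\R$.

Take $\epsilon=1/\sqrt t$. Replacing $\rho(\omega^2)$ by $\Psi(\omega)\rho_1(\omega^2)$ changes $I_j$ by $O(\delta+e^{-t})$. Now move the contour to the other three sides of the rectangle $[0,\ell+2]+i[0,\epsilon]$, on which $\rho_1(\omega^2)$ is bounded. On the left side $\omega^2\le0$, so $|\rho_1(\omega^2)|\le\delta$. On the top side $|e^{it\omega}|=e^{-\sqrt t}$. On the right side $\Psi=O(e^{-t})$.
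\end{proof}

\subsection{Results on continuation}
Suppose that $\varphi_X(t)\to0$, and put
\[
\mathcal E_c(R)=\big(\varphi_X(R^c)+e^{-R^c}\big)^{c\log R}.
\]

\begin{definition}
A nonnegative function $\varepsilon(R)$ is \emph{negligible} if $\varepsilon(R)\le\mathcal E_c(R)$ for some $c>0$ and all large $R$.
\end{definition}

For large $R$, the quantity $\mathcal E_c(R)$ is decreasing in $R$ and in $c$, and is smaller than any fixed power of $R$. Also $\mathcal E_c^\theta\le\mathcal E_{\theta c}$ for $0<\theta\le1$. It follows that negligible functions are closed under sums, positive powers, multiplication by $CR^N$, and the substitutions $R\mapsto aR^b$ with $a,b>0$. They are also closed under the tail operations $\int_R^\infty\varepsilon$ and $\sum_{j\ge0}\varepsilon(2^jR)$. Every function $e^{-aR^b}$ is negligible.

\begin{prop}\label{key}
Let $\Gamma=X\wr Y$. In each of the following cases there is $\kappa\in(0,1]$ such that, for all large $t$ and all $x\in\Gamma$, the function $S_x$ has a continuation with error $\delta(t)$.
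\begin{itemize}
\item[(i)] $Y=\Z$ and $\varphi_X(t)\to0$. Then $\delta(t)$ is negligible.
\item[(ii)] $Y=\FF$ and $\int_0^\infty\varphi_X(s)(1+s)^4ds\le\frac1{20}$. Then $\delta(t)=\exp(-t^{c/\log D})$, where $c>0$ is an absolute constant.
\end{itemize}
\end{prop}

The proof is given in Section \ref{sec4}.

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

This section proves the upper bounds. The lower bounds are in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{key}(i) and Lemma \ref{toK}, $\varphi_\Gamma$ is negligible. By Lemma \ref{toG}, so is $\sup_x|G_\Gamma(x,t)|$.
\end{proof}

Recall that $|K_\Z(n,s)|=|J_n(2s)|$, where $J_n$ is the Bessel function. We have $\varphi_\Z(s)\le Cs^{-1/3}$ (see \cite{SK}), and $\varphi_{\Z^d}=\varphi_\Z^d$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
For $k=1$ we have $\varphi_{W_k}(t)\le e^{-c\log^kt}$ for large $t$. If this holds for some $k$, then Theorem \ref{thm3} bounds $|G_{W_{k+1}}|+|K_{W_{k+1}}|$ by
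\[
\big(2e^{-c\log^kt}\big)^{c\log t}\le e^{-c'\log^{k+1}t}.
\]
The claim follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}]
Since $\sum_nJ_n^2=1$ and $|J_n|=|J_{-n}|$, we have $|J_n|\le2^{-1/2}$ for $n\neq0$. Also $|J_0|<1$ away from the origin, and $J_0$ tends to zero at infinity. Hence $\varphi_\Z(s)<1$ for $s>0$. By dominated convergence,
\[
\int_0^\infty\varphi_\Z(s)^d(1+s)^4\,ds\longrightarrow0\qquad(d\to\infty).
\]
So Proposition \ref{key}(ii) applies to $X=\Z^d$ for $d\ge d_0$, with $D=2d$. Lemmas \ref{toK} and \ref{toG} give the result after decreasing the absolute constant $c$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec4}

\subsection{Preparation}
Write $\varphi=\varphi_X$ and fix $x=(\ba,y)$. We call $z$ \emph{upper} if $0<\Im z\le1$ and $|\Re z|\le D+6$. The top side of $Q_t$ consists of upper points.

For $\xi\in\R^2$ put $s=|\xi|^2$. We regard radial functions as functions of $s$, and a prime denotes $\partial_s$. We use the unitary Fourier transform
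\[
\F w(\eta)=\frac1\pi\int_{\R^2}e^{-2i\eta\cdot\xi}w(\xi)\,d\xi .
\]
It satisfies $\F^2w(\xi)=w(-\xi)$ and $\F(gw)=\pi^{-1}\F g*\F w$. For $\Im\zeta>0$, the Gaussian $E_\zeta(\xi)=e^{i\zeta s}$ satisfies
\begin{equation}\label{gauss}
\F E_\zeta=\frac i\zeta\,E_{-1/\zeta},\qquad\frac1\pi\int E_\zeta\,d\xi=\frac i\zeta .
\end{equation}

In both cases $Y$ is a tree, which we root at $o$. Let $\mathrm{ch}(n)$ be the set of children of $n$, and let $Y_n$ be the subtree consisting of $n$ and its descendants. For upper $z$ put $m_n=\langle(H_v|_{Y_n}-z)^{-1}\delta_n,\delta_n\rangle$. If $o=n_0,\dots,n_N=y$ is the geodesic from $o$ to $y$, the resolvent identity gives
\begin{equation}\label{ricc}
m_n=-\frac1{\zeta_n},\quad\zeta_n=z-v_n+\sum_{l\in\mathrm{ch}(n)}m_l,\qquad
\langle(H_v-z)^{-1}\delta_o,\delta_y\rangle=(-1)^N\prod_{j=0}^Nm_{n_j}.
\end{equation}
For fixed $z$ we have $|m_n|\le1/\Im z$ and $\Im\zeta_n\ge\Im z$. So all $m_n$ and $\zeta_n$ lie in one compact subset of the upper half-plane. This justifies the exchanges of integrals below.

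Let $\mu_n^{\ba}=\bigotimes_{l\in Y_n}\mu_{a_l}$, and let $\gamma_n\in[-1,1]$ be its total mass. Define
\[
U_n=\int E_{m_n}\,d\mu^{\ba}_n,\qquad
M_n=\int e^{i(z-v)s}\,d\mu_{a_n}(v)=e^{izs}K_X(a_n,s).
\]
Since $\partial_sK_X(a,s)=-i\sum_{a'\sim a}K_X(a',s)$, for upper $z$ we have
\begin{equation}\label{Mb}
|U_n|\le1,\qquad|M_n|\le\varphi(s),\qquad|M_n'|\le C\varphi(s).
\end{equation}

By \eqref{gauss}, $m_o=\frac i\pi\int E_{\zeta_o}d\xi$ and $-m_nE_{m_n}=-i\F E_{\zeta_n}$. Apply these identities along the geodesic in \eqref{ricc}, and integrate against the product measure $\mu^{\ba}$. Lemma \ref{fibre} gives
\begin{equation}\label{rep}
S_x(z)=\frac{i(-i)^N}{\pi}\int M_{n_0}P_0\,\F\Big[M_{n_1}P_1\,\F\big[\cdots\F[M_{n_N}P_N]\cdots\big]\Big]d\xi ,
\end{equation}
where $P_j$ is the product of the $U_l$ over the children $l$ of $n_j$ that are not on the geodesic.

To continue \eqref{rep} below the real axis we replace $M_n$ by
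\[
\widetilde M_n=\one_{\{s\le\sqrt t\}}M_n .
\]
This is entire in $z$, and
\begin{equation}\label{Mt}
|\widetilde M_n|\le e^{\kappa}\varphi(s)\qquad\text{for }z\in Q_t .
\end{equation}
The error is governed by the tails of the functions $U_n$. We estimate them using the fact that, on the disc of radius $R$, multiplication by $M_n$ moves frequencies by only $O(R)$.

\begin{lemma}\label{band}
There is a number $B$ with $4\le B\le C_0D$, where $C_0$ is absolute, with the following property. For $R\ge3$ there is a radial $\chi_R\in C_0^\infty(\R^2)$, with $0\le\chi_R\le1$ and $\chi_R=1$ on $\{|\xi|\le R\}$, such that
\[
|\F(\chi_RM_n)(\eta)|+|\F(\chi_RM_n')(\eta)|\le Ce^{-R}|\eta|^{-3}
\]
for all upper $z$ and all $|\eta|\ge(B-3)R$.
\end{lemma}

\begin{proof}
Put $\Lambda=2D+7$. Both $M_n$ and $M_n'$ are superpositions, of bounded total mass, of Gaussians $E_\zeta$ with $\Im\zeta>0$ and $|\zeta|\le\Lambda$. So it suffices to treat one such Gaussian.

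Let $L=\lceil R\rceil$. We use the classical cutoff $\chi_R$ obtained by convolving the indicator of $\{|\xi|\le2R+1\}$ with $L$ copies of a fixed smooth radial probability density supported in the unit disc. It is supported in $\{|\xi|\le5R\}$. Putting each derivative on a different factor gives $|\partial_j^l\chi_R|\le C_1^l$ for $l\le L$. On this support, Cauchy's estimate on a circle of radius $1/\Lambda$ in the variable $\xi_j$ gives
\[
|\partial_j^lE_\zeta|\le l!\,\Lambda^le^{10R+1}\le(\Lambda L)^le^{11L},\qquad l\le L .
\]
By Leibniz' rule, $|\partial_j^L(\chi_RE_\zeta)|\le(C_2\Lambda R)^L$. Here $C_1,C_2\ge1$ are absolute. Integrating by parts $L$ times in a coordinate with $2|\eta_j|\ge|\eta|$, we obtain
\[
|\F(\chi_RE_\zeta)(\eta)|\le25R^2\big(C_2\Lambda R/|\eta|\big)^L .
\]
For $|\eta|\ge e^2C_2\Lambda R$ this is at most $CR^5e^{-2L}|\eta|^{-3}$. Take $B=e^2C_2\Lambda+3$.
\end{proof}

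\subsection{Proof of Proposition \ref{key} (i)}
We need two lemmas.

\begin{lemma}\label{contr}
There is $\theta<1$ such that $\|g_1\F g_2\|\le\theta$ for all multipliers with $|g_1|,|g_2|\le\varphi(s)$.
\end{lemma}

\begin{proof}
Let $P$ be the indicator of a centred disc outside which $\varphi(s)\le\frac12$. The operator $P\F P$ is compact, and no nonzero function has compact support together with its Fourier transform. Hence $\|P\F P\|<1$.

Suppose that $\|w\|=1$ and $\|g_1\F g_2w\|^2\ge1-\tau$, and put $w_1=\F g_2w$. Since $\varphi\le1$, both $\|(1-P)w\|^2$ and $\|(1-P)w_1\|^2$ are at most $4\tau/3$. Therefore
\[
\sqrt{1-\tau}\le\|w_1\|\le\|P\F P\|+2\sqrt{4\tau/3},
\]
which is impossible for small $\tau$.
\end{proof}

Fix $\kappa\in(0,1]$ with $\theta_1:=e^\kappa\sqrt\theta<1$. Grouping the factors in pairs and using \eqref{Mb} and \eqref{Mt}, we get
\begin{equation}\label{prod}
\|\F M_{l_1}\cdots\F M_{l_j}\|\le C\theta_1^j\quad(z\text{ upper}),\qquad
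\|\F\widetilde M_{l_1}\cdots\F\widetilde M_{l_j}\|\le C\theta_1^j\quad(z\in Q_t).
\end{equation}

Write $\one_{>R}$ for the indicator of $\{|\xi|>R\}$. A family of functions $w$, which may depend on $n$, on $x$ and on upper $z$, is \emph{concentrated} if it is bounded in $L^2(\R^2)$ and
\[
\sup\big(\|\one_{>R}\,w\|+\|\one_{>R}\,\F w\|\big)
\]
is negligible. The supremum is over all the parameters.

\begin{lemma}\label{conc}
Let $(w_n)$ be a finite or infinite sequence, bounded in $L^2$ uniformly in the parameters, such that
\[
w_n=\gamma\,\F(M_nw_{n+1}+b_n),\qquad|\gamma|=1 .
\]
Suppose that the $b_n$ are concentrated, and that so is the last term of the sequence if there is one. Then $(w_n)$ is concentrated.
\end{lemma}

\begin{proof}
Let $\alpha(R)=\sup\|\one_{>R}w_n\|$ and $\beta(R)=\sup\|\one_{>R}\F w_n\|$. Below, $\varepsilon$ denotes a decreasing negligible function, which accounts for the $b_n$, for the last term, and for errors $Ce^{-R}$. Since $\F^2$ is a reflection, \eqref{Mb} gives
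\begin{equation}\label{beta}
\beta(R)\le\varphi(R^2)\alpha(R)+\varepsilon(R).
\end{equation}

Next let $w=w_{n+1}$ and $w^\flat=\F^{-1}((1-\one_{>R})\F w)$, and split
\[
M_nw=(1-\chi_R)M_nw+\chi_RM_n(w-w^\flat)+\chi_RM_nw^\flat .
\]
The first two terms have norm at most $\varphi(R^2)\alpha(R)$ and $\beta(R)$. The Fourier transform of the third is $\pi^{-1}\F(\chi_RM_n)*\F w^\flat$. On $\{|\eta|>BR\}$ it has norm at most $Ce^{-R}$, by Lemma \ref{band} and Young's inequality. Together with \eqref{beta}, this gives
\begin{equation}\label{rec1}
\alpha(BR)\le2\varphi(R^2)\,\alpha(R)+2\varepsilon(R).
\end{equation}
Let $R$ be large and $j=\lfloor\log R/(2\log B)\rfloor$. Applying \eqref{rec1} $j$ times, at radii between $\sqrt R$ and $R$, we obtain
\[
\alpha(R)\le C\big(2\varphi(R)\big)^j+4\varepsilon(\sqrt R).
\]
Thus $\alpha$ is negligible, and by \eqref{beta} so is $\beta$.
\end{proof}

By reflection we may assume $y=N\ge0$. Then \eqref{rep} reads
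\begin{equation}\label{repZ}
S_x=\frac{i(-i)^N}\pi\int U_{-1}M_0w_1\,d\xi,\qquad w_{N+1}=U_{N+1},\quad w_n=\F(M_nw_{n+1})\quad(1\le n\le N).
\end{equation}

\medskip
\noindent\textbf{Step 1: a linear recursion for $U_n$.}
We treat $n\ge1$; the case $n\le-1$ is symmetric. Identify $\xi$ with $\xi_1+i\xi_2$, and for $\Im\zeta>0$ put
\[
Z_\zeta=\frac{E_\zeta-E_i}{\bar\xi}=i\int_i^\zeta\xi E_\omega\,d\omega .
\]
Differentiating \eqref{gauss} gives $\F(\xi E_\omega)=i\omega^{-2}\xi E_{-1/\omega}$. The map $\omega\mapsto-1/\omega$ fixes $i$, so
\[
Z_{-1/\zeta}=-i\F Z_\zeta .
\]
Also $Z_{\zeta_n}=E_{z-v_n}Z_{m_{n+1}}+Z_{z-v_n+i}$. Hence the functions $p_n=\int Z_{m_n}d\mu_n^{\ba}$ satisfy
\begin{equation}\label{pn}
U_n=\gamma_nE_i+\bar\xi\,p_n,\qquad p_n=-i\F(M_np_{n+1}+b_n),
\end{equation}
where $b_n=\gamma_{n+1}\int Z_{z-v+i}\,d\mu_{a_n}(v)$.

The function $b_n$ is holomorphic in $z$ for $\Im z>-1$. Both $b_n$ and $\F b_n$ are $O(e^{-c|\xi|^2})$, uniformly for upper $z$ and for $z\in Q_t$ with $t\ge4$. For each fixed upper $z$ the sequence $(p_n)$ is bounded in $L^2$. So \eqref{prod} allows us to iterate \eqref{pn}:
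\begin{equation}\label{series}
p_n=\sum_{j\ge0}(-i)^{j+1}\F M_n\cdots\F M_{n+j-1}\,\F b_{n+j}.
\end{equation}
In particular $\|p_n\|\le C$ uniformly in all the parameters.

\medskip
\noindent\textbf{Step 2: concentration.}
By Lemma \ref{conc}, the $p_n$ are concentrated. Summing over dyadic annuli, we see that $\|\one_{>R}\,\bar\xi p_n\|$ is negligible and that $\|(1+|\xi|^2)p_n\|\le C$. The second bound says that $\|\F p_n\|_{H^2}\le C$.

Let $\vartheta$ be smooth, equal to $0$ for $|\xi|\le R$ and to $1$ for $|\xi|\ge2R$, with bounded first and second derivatives. Then
\[
\|\nabla(\vartheta\F p_n)\|^2\le C\|\vartheta\F p_n\|\,\|\vartheta\F p_n\|_{H^2}\le C\|\one_{>R}\F p_n\| .
\]
Since $\F(\bar\xi p_n)$ is a linear combination of first derivatives of $\F p_n$, its tail is negligible too. By \eqref{pn}, the $U_n$ are concentrated. A second application of Lemma \ref{conc}, with $b_n=0$, shows that the $w_n$ in \eqref{repZ} are concentrated.

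\medskip
\noindent\textbf{Step 3: the continuation.}
For $z\in Q_t$ define $\widetilde p_n$ by \eqref{series} with $\widetilde M$ in place of $M$, and put
\[
\widetilde U_n=\gamma_nE_i+\one_{\{s\le\sqrt t\}}\,\bar\xi\,\widetilde p_n .
\]
Define $\widetilde w_n$ and $\widetilde S$ by \eqref{repZ} with $\widetilde M$ and $\widetilde U$ in place of $M$ and $U$. By \eqref{prod}, the series converge uniformly on $Q_t$, and $\|\widetilde U_n\|+\|\widetilde w_1\|\le Ct^{1/4}$. So $\widetilde S$ is continuous on $Q_t$ and holomorphic inside, and $|\widetilde S|\le C\sqrt t\le t$ for large $t$.

Let $z$ be on the top side of $Q_t$, and let $R=t^{1/4}$. Then
\[
p_n-\widetilde p_n=-i\F\big(\widetilde M_n(p_{n+1}-\widetilde p_{n+1})+M_n\one_{>R}\,p_{n+1}\big),
\]
and there is a similar identity for $w_n-\widetilde w_n$. Iterating these and using \eqref{prod}, we get
\begin{align*}
\|p_n-\widetilde p_n\|&\le C\sup_l\|\one_{>R}\,p_l\|,\\
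\|U_n-\widetilde U_n\|&\le\|\one_{>R}\,\bar\xi p_n\|+R\,\|p_n-\widetilde p_n\|,\\
\|w_1-\widetilde w_1\|&\le C\|U_{N+1}-\widetilde U_{N+1}\|+C\sup_l\|\one_{>R}\,w_l\|,
\end{align*}
with constants independent of $N$. By Step 2, all three are negligible functions of $t$. Finally,
\[
|S_x-\widetilde S|\le C\|U_{-1}-\widetilde U_{-1}\|+CR\big(\|\one_{>R}\,w_1\|+\|w_1-\widetilde w_1\|\big),
\]
which is negligible. This proves (i). \qed

\subsection{Proof of Proposition \ref{key} (ii)}
Here all functions are radial, and every vertex $n\ne o$ has three children. Put
\[
\|g\|_1=\int_0^\infty|g|\,ds,\qquad I=\int_0^\infty\varphi(s)(1+s)^4\,ds\le\frac1{20}.
\]
On radial functions $\F$ is an involution, and
\begin{equation}\label{hankel}
\F g(s)=\int_0^\infty J_0(2\sqrt{s\sigma})\,g(\sigma)\,d\sigma,\qquad\text{so that}\quad|\F g|\le\|g\|_1 .
\end{equation}
For $n\neq o$ let
\[
g_n=M_n\prod_{l\in\mathrm{ch}(n)}U_l=\int E_{\zeta_n}\,d\mu_n^{\ba}.
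\]
By \eqref{gauss} we have $E_{m_n}'=-\F E_{\zeta_n}$ and $E_{m_n}=-\F E_{\zeta_n}'$. Integrating,
\begin{equation}\label{tree}
U_n'=-\F g_n,\qquad U_n=-\F g_n',\qquad U_n(0)=\gamma_n .
\end{equation}
Together with \eqref{Mb}, this gives $|g_n|\le\varphi$, then $|U_n'|\le1$, and then $|g_n'|\le C\varphi$.

\medskip
\noindent\textbf{Step 1: tails.}
Let $\alpha(R)$ be the supremum of $|U_n(s)|$ over $s\ge R^2$, $n\ne o$, all $\ba$ and all upper $z$. From \eqref{hankel}, \eqref{tree} and the bound $|J_0(\tau)|\le\tau^{-1/2}$ we get $\alpha(R)\le CR^{-1/2}$.

The derivative $g_n'$ is a sum of four terms $\mathfrak m\,w_1w_2w_3$. Here $\mathfrak m$ is $M_n$ or $M_n'$, each $w_j$ is some $U_l$ or $U_l'$, and at least two of the $w_j$ are of the form $U_l$. Therefore
\begin{equation}\label{two}
|g_n|+|\mathfrak m\,w_1w_2w_3|\le C\varphi(s)\,\alpha(R)^2\qquad\text{for }s\ge R^2 .
\end{equation}
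For $w=U_l$ or $w=U_l'$, put $w^\flat=\F(\one_{\{|\xi|\le R\}}\F w)$. By \eqref{tree}, $\F w$ equals $-g_l'$ or $-g_l$. So \eqref{hankel} and \eqref{two} give
\[
\|\F w^\flat\|_1\le C,\qquad|w^\flat|\le C,\qquad|w-w^\flat|\le C\alpha(R)^2 .
\]
Now split
\[
\mathfrak m\,w_1w_2w_3=(1-\chi_R)\mathfrak m\,w_1w_2w_3+\chi_R\mathfrak m\,(w_1w_2w_3-w_1^\flat w_2^\flat w_3^\flat)+\chi_R\mathfrak m\,w_1^\flat w_2^\flat w_3^\flat .
\]
The first two terms have $L^1$ norm at most $C\alpha(R)^2$. The Fourier transform of $w_1^\flat w_2^\flat w_3^\flat$ is bounded in $L^1$ and is supported in $\{|\eta|\le3R\}$. By Lemma \ref{band}, the Fourier transform of the third term is therefore $O(e^{-R})$ on $\{|\eta|\ge BR\}$. Since $U_n=-\F g_n'$, we conclude that
\begin{equation}\label{rec2}
\alpha(BR)\le C_3\big(\alpha(R)^2+e^{-R}\big),\qquad R\ge3,
\end{equation}
for some $C_3\ge1$.

Choose $R_0\ge3+\log(4C_3^2)$ with $\alpha(R_0)\le1/(2eC_3)$. Induction in \eqref{rec2} gives
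\[
\alpha(B^jR_0)\le\frac{e^{-2^j}}{2C_3},\qquad j\ge0 .
\]
Hence $\alpha(R)\le\exp(-R^{\log2/(2\log B)})$ for large $R$. Since $B\le C_0D$ and $D\ge2$, for large $t$ we have
\begin{equation}\label{astar}
\alpha_*:=\alpha(t^{1/4})\le\exp(-t^{c/\log D}),
\end{equation}
with an absolute constant $c>0$.

\medskip
\noindent\textbf{Step 2: the continuation.}
Take $\kappa=1$. Consider the Banach space of families $\mathbf w=(w_n)_{n\ne o}$ of continuous functions on $[0,\infty)$, with the norm
\[
\|\mathbf w\|_*=\sup_{n,s}\frac{|w_n(s)|}{1+s}.
\]
For $z\in Q_t$ define
\[
(\mathcal T_z\mathbf w)_n(s)=\gamma_n-\int_0^s\F\Big(\widetilde M_n\prod_{l\in\mathrm{ch}(n)}w_l\Big)(\sigma)\,d\sigma .
\]
By \eqref{Mt} and \eqref{hankel}, $\mathcal T_z$ maps the closed unit ball to itself, with Lipschitz constant at most $3eI<\frac12$. Its fixed point $\widetilde{\mathbf U}$ is the uniform limit of the iterates $\mathcal T_z^j0$. So it is continuous in $z\in Q_t$ and holomorphic inside.

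Define $\widetilde P_j$ and $\widetilde S$ by \eqref{rep} with $\widetilde M$ and $\widetilde U$ in place of $M$ and $U$. Each $P_j$ has between two and four factors. Hence
\[
\|\widetilde M_{n_j}\widetilde P_j\|_1\le eI\le\tfrac12,\qquad\text{and for upper $z$,}\quad\|M_{n_j}P_j\|_1\le\tfrac12 .
\]
By \eqref{hankel}, the expression \eqref{rep} is bounded by the product of the $L^1$ norms of its $N+1$ entries. In particular $|\widetilde S|\le1$.

Let $z$ be on the top side of $Q_t$. The family $\mathbf U=(U_n)$ lies in the unit ball. By \eqref{tree}, it satisfies the fixed point equation with $M_n$ in place of $\widetilde M_n$. So $\|\mathbf U-\mathcal T_z\mathbf U\|_*\le I\alpha_*$, and therefore $\|\mathbf U-\widetilde{\mathbf U}\|_*\le\alpha_*$. It follows that
\[
\|M_{n_j}P_j-\widetilde M_{n_j}\widetilde P_j\|_1\le I\alpha_*+4eI\alpha_*\le\alpha_* .
\]
Replacing the entries of \eqref{rep} one at a time, we obtain
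\[
|S_x-\widetilde S|\le(N+1)2^{-N}\alpha_*\le\alpha_* .
\]
By \eqref{astar}, this proves (ii). \qed

\section{Space-time estimates and nonlinear equations}\label{sec5}

Write $G(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$. By vertex transitivity, the $\ell^1\to\ell^\infty$ norm of a function of $\Delta$ is the supremum of its kernel.

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{toG}, the operators $e^{it\sqrt{-\Delta}}$ and $G(t)$ have $\ell^1\to\ell^\infty$ norm $O((1+|t|)^{-N})$ for every $N$. Their $\ell^2\to\ell^2$ norms are at most $1$ and $|t|$. By interpolation, for every $r_0>2$ their $\ell^{r_0'}\to\ell^{r_0}$ norms belong to $L^1\cap L^\infty(\R)$ as functions of $t$.

Take $r_0=\min(r,\tilde r)$. The $\ell^p$ spaces are nested and $\tilde q'\le q$, so Young's inequality in time gives
\[
\Big\|\int_0^tG(t-s)F(s)\,ds\Big\|_{L^q_t\ell^r}\le C\|F\|_{L_t^{\tilde q'}\ell^{\tilde r'}} .
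\]
The same argument for $e^{it\sqrt{-\Delta}}$, combined with the $TT^*$ method, gives
\begin{equation}\label{hom}
\|e^{\pm it\sqrt{-\Delta}}f\|_{L^q_t\ell^r}\le C\|f\|_{\ell^2},\qquad q\ge2,\ r>2 .
\end{equation}
This handles the term $\cos(t\sqrt{-\Delta})f_1$.

It remains to estimate $G(t)f_2$. The densities \eqref{dens} have bounded derivatives of every order, uniformly in $x$, and vanish for $\lambda\le0$. Hence $\|e^{\tau\Delta}\|_{\ell^1\to\ell^\infty}=O((1+\tau)^{-N})$ for every $N$. Fix $r_1\in(2,r)$. Since $e^{\tau\Delta}$ is a contraction on every $\ell^p$, interpolation shows that $\|e^{\tau\Delta}\|_{\ell^{r_1}\to\ell^r}$ also decays faster than every power. Now use
\[
G(t)f_2=\frac1{\sqrt\pi}\int_0^\infty e^{\tau\Delta}\sin(t\sqrt{-\Delta})f_2\,\frac{d\tau}{\sqrt\tau}
\]
and apply \eqref{hom} with the exponents $(q,r_1)$.
\end{proof}

\begin{theorem}\label{thm5}
Let $X$ be as in Theorem \ref{thm4}, let $p>1$, and let $F=\pm|u|^{p-1}u$ in \eqref{wave}. If $\|f_1\|_{\ell^2}+\|f_2\|_{\ell^2}$ is small enough, there is a global solution $u\in L^{p+1}_t\ell^{p+1}$. It scatters in the energy norm: for both signs, $e^{\mp it\sqrt{-\Delta}}(\partial_tu\pm i\sqrt{-\Delta}\,u)$ converges in $\ell^2$ as $t\to\infty$.
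\end{theorem}

\begin{proof}
Let $\mathcal X=L_t^{p+1}\ell^{p+1}$, with dual $\mathcal X'$. By H\"older's inequality,
\[
\|F(u)-F(w)\|_{\mathcal X'}\le C\big(\|u\|_{\mathcal X}+\|w\|_{\mathcal X}\big)^{p-1}\|u-w\|_{\mathcal X}.
\]
By Theorem \ref{thm4} with all four exponents equal to $p+1$, the Duhamel map is a contraction on a small ball of $\mathcal X$. The function in the statement has time derivative $e^{\mp it\sqrt{-\Delta}}F(u)$. Since $F(u)\in\mathcal X'$, the dual of \eqref{hom} shows that its integral converges in $\ell^2$.
\end{proof}

\section{Appendix}

We prove the lower bounds in Theorems \ref{thm1} and \ref{thm2} by a Knapp-type construction. A \emph{$(\lambda,T)$-quasimode} on $X$ is a finitely supported $h\neq0$ with $\|(A_X-\lambda)h\|\le\|h\|/T$. For an interval $I$, let $\mathcal N_X(I,T)$ be the least integer such that every $\lambda\in I$ has a $(\lambda,T)$-quasimode supported on at most that many vertices. Plane waves multiplied by a product of tent functions of width $CT$ show that
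\begin{equation}\label{Zd}
\mathcal N_{\Z^d}([-2d,2d],T)\le CT^d,\qquad T\ge1 .
\end{equation}

\begin{lemma}\label{knapp}
Let $I$ be an interval of positive length with $\mathcal N_X(I,T)<\infty$ for all $T$. For all large $t$, both $\sup_x|G_X(x,t)|$ and $\sup_x|K_X(x,t)|$ are at least $c/\mathcal N_X(I,\sqrt{2D}\,t^3)$.
\end{lemma}

\begin{proof}
The interval $I$ lies in the spectrum, hence in $[-D,D]$. On $[-D,D]$ the function
\[
\Phi(\lambda)=\int_0^t\cos(s\sqrt{D-\lambda})\,ds
\]
has Lipschitz constant at most $t^3/6$. For large $t$ there is $\lambda\in I$ with $|\sin(t\sqrt{D-\lambda})|=1$, and then $|\Phi(\lambda)|\ge(2D)^{-1/2}$. Let $h$ be a $(\lambda,\sqrt{2D}\,t^3)$-quasimode. By the spectral theorem,
\[
\tfrac56(2D)^{-1/2}\|h\|^2\le|\langle\Phi(A_X)h,h\rangle|\le\sup_x|G_X(x,t)|\,\|h\|_{\ell^1}^2 .
\]
Since $\|h\|_{\ell^1}^2\le|\operatorname{supp}h|\,\|h\|^2$, the claim for $G_X$ follows. For $K_X$ use $\Phi(\lambda)=e^{-it\lambda}$.
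\end{proof}

Let $Y$ be $\Z$ or $\FF$, and correspondingly let $\nu=1$ or $\nu=3$. Let $V_L$ be the number of vertices $n\in Y$ with $|n|\le L$, where $|n|$ is the distance to $o$.

\begin{lemma}\label{lift}
Let $I=[a,b]$. Let $J\subset(0,\nu^{-1/2})$ be a compact interval of positive length on which $\sigma^{-1}-\sigma\le b-a$. Then
\[
I'=\{a+\sigma^{-1}+\nu\sigma:\sigma\in J\}
\]
is an interval of positive length. If $L\ge1$ and $(\sqrt\nu\max J)^L\le1/(8T)$, then
\[
\mathcal N_{X\wr Y}(I',T)\le V_L\,\mathcal N_X(I,2T)^{V_L}.
\]
\end{lemma}

\begin{proof}
The function $\sigma^{-1}+\nu\sigma$ is strictly decreasing on $J$, which gives the first claim. Fix $\sigma\in J$. Put $v_o=a+\sigma^{-1}-\sigma$ and $v_n=a$ for $n\ne o$, so that all $v_n$ lie in $I$. Then $\sigma^{|n|}$ is an eigenfunction of $H_v$ with eigenvalue $\lambda=a+\sigma^{-1}+\nu\sigma$.

Let $\psi(n)=\sigma^{|n|}\one_{\{|n|\le L\}}$. The function $(H_v-\lambda)\psi$ has modulus $\nu\sigma^{L+1}$ on the sphere of radius $L$, has modulus $\sigma^L$ on the next sphere, and vanishes elsewhere. Hence
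\[
\|(H_v-\lambda)\psi\|\le4(\sqrt\nu\,\sigma)^L\le\frac{\|\psi\|}{2T}.
\]

For $|n|\le L$ choose a normalized $(v_n,2T)$-quasimode $h_n$ on $X$ with at most $\mathcal N_X(I,2T)$ points in its support. For $|n|>L$ put $h_n=\delta_o$. Define
\[
h(\ba,y)=\psi(y)\prod_nh_n(a_n),
\]
so that $\|h\|=\|\psi\|$. Then
\[
(A_{X\wr Y}-\lambda)h(\ba,y)=\big((H_v-\lambda)\psi\big)(y)\prod_nh_n(a_n)+\psi(y)\big((A_X-v_y)h_y\big)(a_y)\prod_{n\ne y}h_n(a_n).
\]
Each of the two terms has norm at most $\|h\|/(2T)$. So $h$ is a $(\lambda,T)$-quasimode, and its support has the stated size.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
We claim that there are compact intervals $I_k$ of positive length with $\log\mathcal N_{W_k}(I_k,T)\le C\log^kT$ for $T\ge2$. For $k=1$ this is \eqref{Zd}. For the inductive step, apply Lemma \ref{lift} with $\nu=1$ and $J$ close enough to $1$. We may take $L\le C\log T$, and $V_L=2L+1$. Lemma \ref{knapp} completes the proof.
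\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
Apply Lemma \ref{lift} with $\nu=3$, $I=[-2d,2d]$, $J=[\frac1{2d},\frac1d]$ and
\[
L=\big\lceil\log(8T)/\log(d/\sqrt3)\big\rceil .
\]
Since $V_L\le2\cdot3^L$, \eqref{Zd} gives $\log\mathcal N_\Gamma(I',T)\le T^{C/\log d}$ for $T\ge T_0(d)$, with an absolute constant $C$. Lemma \ref{knapp} completes the proof.
\end{proof}

\end{document}
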